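\documentclass[12pt,prb]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{The history of one molecule in the direct simulation of a homogeneous gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The velocity history of one molecule in a direct simulation of $N$ hard spheres is compared with the random process predicted by the Boltzmann equation. On the time interval $[0,T]$ the two laws are shown to differ in total variation by at most a constant times $(\log N)^3\sqrt{1+T}/N$, starting from any list of velocities with a bounded moment of sufficiently high order. The Boltzmann description of one molecule therefore holds for almost $N^2$ collisions of that molecule. The exponent $2$ is shown to be optimal. Molecular chaos for the histories of two molecules is lost much earlier, at times of order $N$.
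\end{abstract}

\maketitle

\section{Introduction}

The direct simulation Monte Carlo method (DSMC) replaces the Boltzmann equation by a random evolution of a list of $N$ velocities. For a homogeneous gas a step consists of picking a pair at random and accepting it with a probability proportional to the relative speed times the total cross section. An accepted pair undergoes an elastic collision, and a rejected pair is left alone. The method is due to Bird,\cite{Bird} and its convergence was proved by Wagner.\cite{Wagner} Kac\cite{Kac} had introduced the same process to explain the origin of the Boltzmann equation.

Karabulut\cite{Karabulut} gave an elementary analysis of this process. He derived a hierarchy for the reduced distributions, closed it by assuming molecular chaos, and obtained the Boltzmann equation for the single particle distribution. His argument for the closure is that two given molecules have met recently only with a probability of order $1/N$. The resulting error was not estimated.

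For hard spheres the limit $N\to\infty$ was proved by Sznitman,\cite{Sznitman} and a rate was found by Norris.\cite{Norris} Mischler and Mouhot\cite{MM} obtained estimates that are uniform in time. Heydecker\cite{Heydecker} made them polynomial in $N$, and he also controlled the empirical distribution over polynomially long time intervals. Nguyen\cite{Nguyen} recently proved $L^1$ convergence of the reduced distributions on finite intervals under a condition on the Boltzmann solution. These estimates concern the distribution of the velocities at each instant.

A simulation produces more than this distribution, because it assigns a whole history to each molecule. The Boltzmann equation also predicts a law for this history, that of the Boltzmann process introduced by Tanaka.\cite{Tanaka} For hard spheres Ref.~\onlinecite{Sznitman} gives weak convergence to this law on a fixed time interval. The closest earlier result to ours is that of Graham and M\'el\'eard,\cite{GM} who obtained a total variation error of order $1/N$ for the histories of a fixed number of molecules on a fixed interval. They assumed bounded collision rates, which excludes hard spheres.

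In this paper we ask for how long the history of a molecule remains statistically indistinguishable from the Boltzmann process. A natural guess is a time of order $N$, since by then the molecule has met a finite fraction of the gas. An estimate that also applies to pairs of molecules cannot last longer. We prove that for one molecule the answer is $N^2$, up to logarithms. The reason is that knowledge of the entire history changes the law of the next collision partner by only about $1/N$, and we show that these changes add in the mean square.

Several ideas are borrowed. The comparison of generators on a space of measures comes from Gr\"unbaum\cite{Grunbaum} and Ref.~\onlinecite{MM}, and its iteration from Chassagneux, Szpruch and Tse.\cite{CST} For diffusions, Lacker\cite{Lacker} obtained a relative entropy of order $N^{-2}$ on fixed intervals by conditioning on the histories of a few particles, and Arnese and Lacker\cite{AL} combined that method with such expansions. Those arguments use the Brownian noise. Here a collision reveals a plane on which the velocity of the partner lies, so the conditional laws are singular and have to be computed. We also use Birch's device\cite{Birch} of conditioning on the hidden state at an earlier time, and a form of the Hellinger process bound.\cite{JS}

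In Sec.~II we state the result and establish the stability of the Boltzmann equation. We then expand the simulation in powers of $1/N$, find the law of the collision partner given the history, and derive the main estimate and its optimality. In Sec.~III we discuss the consequences for the algorithm.

\section{Analysis of the direct simulation algorithm for one molecule}

Consider $N\ge3$ hard spheres, with the frame and the units chosen so that
\begin{equation}
\sum_i v_i=0,\qquad \sum_i|v_i|^2=3N. \label{sphere}
\end{equation}
Each pair, with velocities $v$ and $w$, collides at the rate $|v-w|/N$ and acquires the velocities
\[
v',\,w'=\frac{v+w}{2}\pm\frac{|v-w|}{2}\,\sigma .
\]
The unit vector $\sigma$ is uniformly distributed, with probability $d\sigma$. This is DSMC with attempts made at the Poisson rate $R(N-1)/2$ and accepted with probability $|v-w|/R$. By Eq.~\eqref{sphere} any $R\ge\sqrt{6N}$ can be used.

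We start from any list satisfying Eq.~\eqref{sphere} and shuffle the labels at random. Let $X_t$ be the velocity of molecule~1 and let $\mu_t=N^{-1}\sum_i\delta_{v_i(t)}$. The initial single particle distribution is $\mu=\mu_0$.

We write $\wt v=(1+|v|^2)^{1/2}$, and for a signed measure $\xi$ we put $\|\xi\|_p=\int\wt v^p\,d|\xi|$ and $(\phi,\xi)=\int\phi\,d\xi$. Note that $|v-w|\le\wt v\wt w$. Let $\cP$ be the set of probability measures with zero mean, $\int|v|^2d\mu=3$, and all moments finite. A signed measure is called \emph{neutral} if its mass, momentum and energy vanish. The standard Maxwellian is denoted by $M$ and the standard Gaussian density on the line by $g$.

With $\Delta=\delta_{v'}+\delta_{w'}-\delta_v-\delta_w$, the Boltzmann equation is
\begin{equation}
\partial_tf_t=Q(f_t,f_t),\qquad Q(\xi,\zeta)=\frac12\int|v-w|\,\Delta\;d\sigma\,\xi(dv)\zeta(dw).
\end{equation}
Its solution with $f_0=\mu$ is written $f_t=S_t\mu$. A molecule of velocity $v$ in a bath $\xi$ jumps into a set $A$ at the rate
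\begin{align}
J_\xi(v,A)&=\int|v-w|\,1_A(v')\,d\sigma\,\xi(dw)\nonumber\\
&=\frac1{2\pi}\int d\omega\int|z-v\cdot\omega|\;1_A\big(v+(z-v\cdot\omega)\omega\big)\,\xi_\omega(dz). \label{J}
\end{align}
The second line is the usual description of a collision, in which the two molecules exchange their velocity components along a unit vector $\omega$. Here $d\omega$ is the area element and $\xi_\omega$ is the image of $\xi$ under $w\mapsto w\cdot\omega$.

The \emph{Boltzmann process} $\tX$ is the Markov jump process with initial law $\mu$ and jump kernel $J_{f_t}$. Its law at time $t$ is $f_t$. We define $d(T)$ as the total variation distance between the laws of $X$ and $\tX$ on $[0,T]$, that is, the largest difference between the probabilities they give to a set of histories.

Our main result is the following. \emph{There are absolute constants $C$ and $q$ such that, for every $N\ge3$, every initial list and every $T>0$,}
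\begin{equation}
d(T)\le\frac CN\Big[\|\mu\|_q\log N+(\log N)^3\sqrt T\,\Big]. \label{main}
\end{equation}
\emph{If the list is drawn uniformly from the sphere \eqref{sphere}, then $\E\|\mu\|_q\le C$ and}
\begin{equation}
\E\,d(T)\ge1-CN^2/T. \label{lower}
\end{equation}

Below, $C$ and $q$ change from line to line. They may depend on the orders of the moments and derivatives involved, but not on $N$, $\mu$ or the times. A product of moments of $\mu$ is bounded by a single higher moment, and $O(a)$ denotes a quantity bounded by $C\|\mu\|_q\,a$.

\subsection{Approach to equilibrium and stability}

We use three known facts. First, for $p\ge2$,
\begin{equation}
\|f_t\|_p+\E\|\mu_t\|_p\le C\min\{\|\mu\|_p,\,1+t^{2-p}\} \label{mom}
\end{equation}
(see Refs.~\onlinecite{Norris}, \onlinecite{Heydecker} and \onlinecite{LM}). Second, Lu and Mouhot\cite{LM} proved that $\|f_t-M\|_2\le Ce^{-\lambda t}$ for all $\mu\in\cP$, with absolute constants $C$ and $\lambda>0$. By interpolation with Eq.~\eqref{mom},
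\begin{equation}
\|f_t-M\|_p\le Ce^{-\lambda t/2}\qquad(t\ge1). \label{relax}
\end{equation}

The third fact concerns the linearized operator $L=2Q(M,\cdot)=K-\nu$, where
\[
\nu(w)=\int|v-w|M(dv),\qquad K\delta_w=2J_M(w,\cdot)-|\cdot-w|M .
\]
The frequency $\nu(w)$ is comparable to $\wt w$. The adjoint $L^*$ acts on functions and satisfies $L(hM)=(L^*h)M$. On $L^2(M)$ it is self-adjoint and nonpositive, and $K^*$ is bounded.\cite{CIP} Its null space has an orthonormal basis $\psi_0,\dots,\psi_4$ of collision invariants. Put $\Pi\xi=\sum_\alpha(\psi_\alpha,\xi)\,\psi_\alpha M$. Gualdani, Mischler and Mouhot\cite{GMM} proved that, for measures with a density and after decreasing $\lambda$ if necessary,
\begin{equation}
\|e^{tL}\xi-\Pi\xi\|_3\le Ce^{-\lambda t}\|\xi\|_3. \label{semi}
\end{equation}
This extends to all measures by means of
\begin{equation}
e^{tL}\delta_w=e^{-\nu(w)t}\delta_w+\int_0^te^{-\nu(w)s}\,e^{(t-s)L}K\delta_w\,ds. \label{dirac}
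\end{equation}
Indeed, $K\delta_w$ has a density, $\|K\delta_w\|_3\le C\nu(w)\wt w^3$ and $\Pi K\delta_w=\nu(w)\Pi\delta_w$, and we may take $\lambda\le\frac12\min\nu$.

We now study the variational equation $\partial_t\xi_t=2Q(f_t,\xi_t)$ along an arbitrary solution. We have $\wt{v'}^2=\frac12(E+e\cos\theta)$, where $E=\wt v^2+\wt w^2$, $0\le e\le E$, and $\cos\theta$ is uniform on $[-1,1]$. Convexity in $e$ gives the Povzner inequality
\begin{equation}
\int\big(\wt{v'}^p+\wt{w'}^p\big)\,d\sigma\le\frac{4E^{p/2}}{p+2}\le\frac9{10}\wt v^p+C\wt w^p\qquad(p\ge3). \label{povz}
\end{equation}
The derivative of $\|\xi_t\|_p$ is at most
\[
\int|v-w|\big(\wt{v'}^p+\wt{w'}^p+\wt w^p-\wt v^p\big)\,d\sigma\,|\xi_t|(dv)f_t(dw).
\]
We use energy conservation for $p=2$. For $p\ge3$ we use Eq.~\eqref{povz} and $\int|v-w|f_t(dw)\ge|v|$. The results are
\begin{subequations}
\begin{align}
\frac d{dt}\|\xi_t\|_2&\le2\|f_t\|_3\|\xi_t\|_2, \label{two}\\
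\frac d{dt}\|\xi_t\|_p&\le-\frac1{10}\|\xi_t\|_p+C\|f_t\|_{p+1}\|\xi_t\|_2\qquad(p\ge3). \label{high}
\end{align}
\end{subequations}
The same bounds show that the expansion of $\xi_t$ in the number of collisions converges absolutely and gives the unique solution with finite moments. By Eq.~\eqref{mom}, $\int_0^{t_0}\|f_t\|_3\,dt\le C+C\log\|\mu\|_3$ for any fixed $t_0$. Hence $\|\xi_t\|_p\le C\|\mu\|_q\|\xi_0\|_q$ for $t\le t_0$.

Let $\xi_0$ be neutral, take $t_0\ge1$, and fix $0<\kappa<\min\{1/10,\lambda/2\}$. We write the equation as $\partial_t\xi=L\xi+2Q(f_t-M,\xi)$. Equations~\eqref{relax} and \eqref{semi} give
\[
\|\xi_t\|_3\le Ce^{-\lambda(t-t_0)}\|\xi_{t_0}\|_3+Ce^{-\lambda t_0/2}\int_{t_0}^te^{-\lambda(t-s)}\|\xi_s\|_4\,ds .
\]
Put $y=\sup_{t_0\le s\le t}e^{\kappa(s-t_0)}\|\xi_s\|_3$. Equation~\eqref{high} gives $\|\xi_s\|_4\le Ce^{-\kappa(s-t_0)}(\|\xi_{t_0}\|_4+y)$. Therefore $y\le C\|\xi_{t_0}\|_4+Ce^{-\lambda t_0/2}y$, with $C$ independent of $t_0$. We fix $t_0$ so that the last coefficient is below $1/2$. A further use of Eq.~\eqref{high} proves the case $r=1$ of
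\begin{equation}
\big\|D^rS_t(\mu)[\xi_1,\dots,\xi_r]\big\|_p\le Ce^{-\kappa t}\|\mu\|_q\prod_{i=1}^r\|\xi_i\|_q , \label{stab}
\end{equation}
where the $\xi_i$ are neutral.

For $r\ge2$ the derivative $D^rS_t$ solves the variational equation with zero initial value and a neutral source, which is a sum of terms $Q(D^jS_t,D^{r-j}S_t)$ with $0<j<r$. Duhamel's formula and induction give Eq.~\eqref{stab} for all $r$. These solutions are the true derivatives of $S_t$ along segments in $\cP$. To see this, note that the difference of two solutions $f$ and $f'$ obeys the variational equation with the bath $(f+f')/2$, to which Eqs.~\eqref{two} and \eqref{high} apply. The difference quotients then converge, order by order, in every norm $\|\cdot\|_p$.

\subsection{Expansion in powers of $1/N$}

A \emph{history} $x$ is a piecewise constant velocity path up to the current time. Its last value is $\hat x$, and $x\oplus y$ is the history obtained by adding a jump to $y$ at the current time. A function $\Phi(x,w,\dots)$ has \emph{polynomial growth} if it is measurable and bounded by a power of $\wt{\hat x}\wt w\cdots$. A function $U(x,\mu)$ is \emph{regular} if it has derivatives of all orders along segments in $\cP$ and, for $r\ge0$ and neutral $\xi_i$,
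\[
\big|D^rU(x,\mu)[\xi_1,\dots,\xi_r]\big|\le C\wt{\hat x}^q\|\mu\|_q\prod_i\|\xi_i\|_q .
\]
Our estimates will depend on $\Phi$ and $U$ only through the constants in these bounds. No continuity in $x$ or in the velocities is needed, which is why they yield total variation bounds.

Let $\cA_\xi U(x)=\int[U(x\oplus y)-U(x)]J_\xi(\hat x,dy)$. We define $\cT_{s,t}U(x,\mu)$ as the mean of $U(\,\cdot\,,S_{t-s}\mu)$ when $x$ is continued from time $s$ to time $t$ with the kernel $J_{S_{r-s}\mu}$ at time $r$.

If $U$ is regular, then so is $\cT_{s,t}U$, uniformly in $s$ and $t$. Indeed, Eq.~\eqref{povz} gives $\cA_f\wt{\hat x}^p\le-c\wt{\hat x}^p+C\|f\|_{p+1}^2$ for $f\in\cP$. The transition operators $P_{s,t}$ of the continuation therefore preserve polynomial growth uniformly in time. Their derivative in the direction $\xi$ is
\[
\int_s^tP_{s,r}\,\cA_{DS_{r-s}(\mu)\xi}\,P_{r,t}\,dr .
\]
This integral and the iterated integrals for the higher derivatives are bounded uniformly in time by Eq.~\eqref{stab}.

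The history of molecule~1 and $\mu_t$ together form a Markov process with the generator
\begin{align}
\cG U={}&\frac N2\int|v-w|\big[U(x,\mu+\Delta/N)-U(x,\mu)\big]\,d\sigma\,\mu(dv)\mu(dw)\nonumber\\
&+\int|\hat x-w|\big[U(x\oplus v',\mu+\Delta/N)-U(x,\mu+\Delta/N)\big]\,d\sigma\,\mu(dw),
\end{align}
where $v=\hat x$ in the second line. For an empirical $\mu$ the segment from $\mu$ to $\mu+\Delta/N$ lies in $\cP$, and its moments are at most $C$ times those of $\mu$. Taylor's formula gives $\cG=\cG_0+\cG_1/N+\cG_2/N^2$, with $|\cG_2U|\le C\wt{\hat x}^q\|\mu\|_q$ and
\begin{subequations}
\begin{align}
\cG_0U={}&DU[Q(\mu,\mu)]+\cA_\mu U,\\
\cG_1U={}&\frac14\int|v-w|\,D^2U[\Delta,\Delta]\,d\sigma\,\mu(dv)\mu(dw)\nonumber\\
&+\int|\hat x-w|\big(DU(x\oplus v',\mu)-DU(x,\mu)\big)[\Delta]\,d\sigma\,\mu(dw).
\end{align}
\end{subequations}
The operator $\cG_1$ is defined on all of $\cP$ and preserves regularity.

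The flow property gives $(\partial_s+\cG_0)\cT_{s,t}U=0$ for almost every $s$. Dynkin's formula then yields
\begin{equation}
\E\,U(X,\mu_t)=\E\,U(\tX,f_t)+\int_0^t\E\,\big[(\cG-\cG_0)\cT_{s,t}U\big](X,\mu_s)\,ds, \label{dynkin}
\end{equation}
where a history is always stopped at the time of the accompanying measure. Because the labels were shuffled, $\E\wt{X_s}^q\|\mu_s\|_q=\E\|\mu_s\|_q^2=O(1)$. Hence
\begin{equation}
\E\,U(X,\mu_t)=\E\,U(\tX,f_t)+O\big((1+t)/N\big). \label{first}
\end{equation}
We apply this estimate to the regular function $\cG_1\cT_{s,t}U$ inside Eq.~\eqref{dynkin} and obtain
\begin{equation}
\E\,U(X,\mu_t)=\E\,U(\tX,f_t)+\frac1N\int_0^t\E\,\big[\cG_1\cT_{s,t}U\big](\tX,f_s)\,ds+O\Big(\frac{(1+t)^2}{N^2}\Big). \label{second}
\end{equation}
Equation~\eqref{first}, for bounded $U$ that depends only on $x$, gives
\begin{equation}
d(T)=O\big((1+T)/N\big). \label{short}
\end{equation}
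The rest of the argument replaces $T$ by $\sqrt T$ in this bound.

\subsection{The collision partner given the history}

Let $\tau=A\log N$, where the constant $A\ge1$ is so large that $e^{-\kappa\tau/2}\le N^{-10}$. We call terms of size $O(N^{-9})$ negligible. Put $Z_t=\mu_t-M$. For $\tau\le t\le2\tau$ and $\Phi$ of polynomial growth we claim that
\begin{subequations}
\label{fluct}
\begin{align}
\E\big(\Phi(X,\cdot),Z_t\big)&=O(\tau/N), \label{mean}\\
\E\big(\Phi(X,\cdot,\cdot),Z_t\otimes Z_t\big)&=\frac1N\,\E\big(\Phi(\tX,\cdot,\cdot),\Gamma\big)+O(\tau^2/N^2), \label{cov}
\end{align}
\end{subequations}
where $\Gamma(dw,du)=M(dw)\,(\delta_w-\Pi\delta_w)(du)$.

Equation~\eqref{mean} follows from Eqs.~\eqref{first} and \eqref{relax}. For Eq.~\eqref{cov} we use Eq.~\eqref{second} with $U=(\Phi(x),(\mu-M)^{\otimes2})$. At the measure $f_s$, every term that retains an undifferentiated factor contains $S_{t-s}f_s-M=f_t-M$ and is negligible. The only remaining term has one derivative on each factor. It equals $N^{-1}\E(\Phi(\tX),\Gamma_t)$, where
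\[
\Gamma_t=\frac12\int_0^tds\int|v-w|\,\big(DS_{t-s}(f_s)\Delta\big)^{\otimes2}\,d\sigma\,f_s(dv)f_s(dw).
\]
By Eq.~\eqref{stab} the times $s<t/2$ are negligible. For $s>t/2$, Eq.~\eqref{relax} and Eq.~\eqref{stab} with $r=2$ allow us to replace $f_s$ by $M$. Thus $\Gamma_t$ differs negligibly, in every weighted norm, from the symmetric measure
\[
\Gamma_\infty=\frac12\int_0^\infty dr\int|v-w|\,(e^{rL}\Delta)^{\otimes2}\,d\sigma\,M(dv)M(dw).
\]
For bounded $\phi$ let $\phi_r=e^{rL^*}\phi$. The Dirichlet form of $L^*$ is $\frac14\int|v-w|(\phi,\Delta)^2d\sigma\,M(dv)M(dw)$, so
\[
(\phi\otimes\phi,\Gamma_\infty)=-2\int_0^\infty(\phi_rL^*\phi_r,M)\,dr=(\phi^2,M)-\sum_\alpha(\phi\psi_\alpha,M)^2 .
\]
Hence $\Gamma_\infty=\Gamma$, and Eq.~\eqref{cov} is proved.

For the rest of this subsection and in the next one, we let $\tX$ use the bath $M$ instead of $f_s$ during $[\tau,2\tau]$. By Duhamel's formula this changes the mean of a function of polynomial growth negligibly.

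The possible partners of molecule~1 have the distribution $m_t=\mu_t-\delta_{X_t}/N$. Put $Y_t=m_t-M$. Given $\Phi(x,w)$ of polynomial growth at time $2\tau$, let $\Phi_s(x,\cdot)$ be the mean of $e^{(2\tau-s)L^*}\Phi$ when $x$ is continued from time $s$ to time $2\tau$ in the bath $M$. By Eq.~\eqref{stab} at $\mu=M$, this function has polynomial growth uniformly in $s$. It satisfies $(\partial_s+\cA_M+L^*)\Phi_s=0$.

Collisions that do not involve molecule~1 give $m$ the drift $Q(m,m)=LY+Q(Y,Y)$. A collision that involves it changes both the history and $m$. When we differentiate $\E(\Phi_s(X),Y_s)$, the equation for $\Phi_s$ cancels the terms $\cA_M$ and $L$, and we are left with
\begin{align}
\frac d{ds}\E(\Phi_s(X),Y_s)={}&\E\big(\Phi_s(X),Q(Y_s,Y_s)\big)\nonumber\\
&+\E\int|X_s-w|\,\big(\Phi_s(X\oplus v')-\Phi_s(X),Y_s\big)\,d\sigma\,Y_s(dw)\nonumber\\
&+\frac1N\E\int|X_s-w|\,\big(\Phi_s(X\oplus v'),\delta_{w'}-\delta_w\big)\,d\sigma\,(M+Y_s)(dw). \label{hier}
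\end{align}
This is the first equation of the hierarchy, with the history as an additional variable.

It can now be closed with a controlled error. Since $Y=Z-\delta_X/N$, Eqs.~\eqref{fluct} allow us to replace $Y\otimes Y$ by $\Gamma/N$ and $X$ by $\tX$ in the first two lines. In the third line we drop $Y_s$ by Eq.~\eqref{mean} and replace $X$ by $\tX$ by Eq.~\eqref{first}. The total error is $O(\tau^2/N^2)$. The $\delta_w$ in $\Gamma$ cancels the $-\delta_w$ in the third line, and the right side becomes
\[
\frac1N\E\Big[\big(\Phi_s(\tX),b(\tX_s)\big)+\int\big(\Phi_s(\tX\oplus y),k(\tX_s,y)\big)\,J_M(\tX_s,dy)\Big].
\]
Here
\begin{equation}
b(v)=-\sum_\alpha Q(\psi_\alpha M,\psi_\alpha M)-(1-\Pi)\big(|v-\cdot|\,M\big),
\end{equation}
and $k(v,y)$ is the conditional mean of $\delta_{w'}-\Pi\delta_w$, given $v'=y$, under the measure $|v-w|\,d\sigma\,M(dw)$.

We can evaluate $k$ from Eq.~\eqref{J}. A jump from $v$ to $y$ fixes $\omega=(y-v)/|y-v|$, $w\cdot\omega=y\cdot\omega$ and $w'\cdot\omega=v\cdot\omega$. The transverse component of the partner remains Gaussian. If $\gamma_{\omega,a}$ is the law of $a\omega$ plus a standard Gaussian vector perpendicular to $\omega$, then
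\begin{equation}
k(v,y)=\gamma_{\omega,v\cdot\omega}-\Pi\gamma_{\omega,y\cdot\omega}.
\end{equation}

We integrate over $\tau\le s\le2\tau$. In the initial term we can replace $e^{\tau L}Y_\tau$ by $\Pi Y_\tau$ with a negligible error. The conservation laws \eqref{sphere} give $\Pi Y_\tau=-\Pi\delta_{X_\tau}/N$ exactly, and Eq.~\eqref{first} again replaces $X$ by $\tX$. The integral against $J_M$ is the compensator of a sum over the jumps of $\tX$. The Markov property then gives
\begin{equation}
\E\big(\Phi(X),Y_{2\tau}\big)=\frac1N\E\big(\Phi(\tX),\eta\big)+O(\tau^3/N^2), \label{filter}
\end{equation}
where $\eta$ is the following signed measure, determined by the history of $\tX$:
\begin{equation}
\eta=-\Pi\delta_{\tX_\tau}+\int_\tau^{2\tau}e^{(2\tau-s)L}b(\tX_s)\,ds+\sum_{\text{jumps }s\in(\tau,2\tau]}e^{(2\tau-s)L}k(\tX_{s-},\tX_s). \label{eta}
\end{equation}
In this sense the partner has the conditional law $M+\eta/N$. Each past collision leaves a trace supported on a plane, and the trace relaxes under the linearized Boltzmann equation.

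\subsection{Structure of the jump kernel}

The measure $\eta$ is singular, but the jump kernel that it generates has a square integrable density. To show this we use the seminorm $\chi_v$ and the norm $\|\cdot\|_*$ defined by
\[
\chi_v(\xi)^2=\int\Big(\frac{dJ_\xi(v,\cdot)}{dJ_M(v,\cdot)}\Big)^2J_M(v,dy),\qquad \|hM\|_*^2=\int\wt w\,h^2\,dM .
\]
For $\xi=hM$ the density in $\chi_v$ is a conditional mean of $h$. Jensen's inequality gives
\begin{equation}
\chi_v(\xi)^2\le\wt v\,\|\xi\|_*^2 . \label{smooth}
\end{equation}
Moreover, $e^{rL}$ is bounded in $\|\cdot\|_*$ uniformly in $r$. The reason is that $\|hM\|_*^2$ is comparable to $(h(1-L^*)h,M)$, which decreases along the semigroup.

Next consider a plane $\gamma=\gamma_{\omega_0,a}$. Its projection on $\omega$ has the Gaussian density $n$ with mean $ac$ and variance $1-c^2$, where $c=\omega\cdot\omega_0$. Completing the square shows that $n^2/g$ is
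\[
(1-c^4)^{-1/2}\exp\Big(\frac{a^2c^2}{1+c^2}\Big)
\]
times a Gaussian density with mean $2ac/(1+c^2)$ and variance at most one. The prefactor $(1-c^4)^{-1/2}$ is integrable over $-1<c<1$. Equation~\eqref{J} therefore gives
\begin{equation}
\chi_v(\gamma)^2=\frac1{2\pi}\int d\omega\int|z-v\cdot\omega|\,\frac{n(z)^2}{g(z)}\,dz\le C\wt v\wt a\,e^{a^2/2}. \label{plane}
\end{equation}
The same bound holds for any measure dominated by $\gamma$.

By Eq.~\eqref{J}, $J_M(w,dy)=g(y\cdot\omega)\,dy/(\pi|y-w|)$ with $\omega=(y-w)/|y-w|$. In polar coordinates about $w$ we have $|y|^2\le|w|^2+(y\cdot\omega)^2$, and integration gives $\|K\delta_w\|_*^2\le C\wt w\,e^{|w|^2/2}$. We integrate Eq.~\eqref{dirac} against $\gamma$. It follows that $e^{rL}\gamma$ is the sum of a measure dominated by $\gamma$ and a measure whose norm $\|\cdot\|_*$ is at most $C\wt a^{1/2}e^{a^2/4}$. Thus, for all $r\ge0$,
\begin{equation}
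\chi_v\big(e^{rL}\gamma_{\omega_0,a}\big)^2\le C\wt v\wt a\,e^{a^2/2}. \label{trace}
\end{equation}
The other measures in Eq.~\eqref{eta} are $M$ times functions of polynomial growth, and
\begin{equation}
\|b(v)\|_*\le C\wt v,\qquad\|\Pi\delta_v\|_*+\|\Pi\gamma_{\omega,v\cdot\omega}\|_*\le C\wt v^2. \label{others}
\end{equation}

The factor $e^{a^2/2}$ in Eq.~\eqref{trace} just cancels the Maxwellian weight, so we must cut off high speeds. Let $\rho=4\sqrt{\log N}$. Let $G$ be the event that on $[\tau,2\tau]$ the speed of $\tX$ is at most $\rho$ and $\tX$ makes at most $C_0\tau\rho$ jumps. On this interval the law of $\tX$ is within $O(N^{-10})$ of the stationary process in the bath $M$. For that process the mean number of jumps to a speed above $\rho$ is $\tau\int_{|v|>\rho}\nu\,dM$, and below that speed the jump rate is at most $C\rho$. A Poisson tail bound shows that $G^c$ has probability $O(N^{-7})$ if $C_0$ is large.

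Let $a_s=\tX_{s-}\cdot\omega_s$, where $\omega_s$ is the direction of the jump at time $s$. On $G$, Eqs.~\eqref{eta}, \eqref{smooth}, \eqref{trace} and \eqref{others} and the Cauchy--Schwarz inequality give
\[
\chi_{\tX_{2\tau}}(\eta)^2\le C\tau^2\rho^7+C\tau\rho^3\sum_se^{a_s^2/2}\,1_{|a_s|\le\rho}.
\]
For the stationary process the mean of the sum is
\[
2\tau\int_{|a|\le\rho}\int|z-a|\,g(z)g(a)\,e^{a^2/2}\,dz\,da\le C\tau\rho^2 .
\]
On $G$ the sum is at most $C\tau\rho N^8$, so the departure from stationarity does not affect this bound. Consequently
\begin{equation}
\E\big[\chi_{\tX_{2\tau}}(\eta)^2;\,G\big]=O(\tau^2\rho^7). \label{chi}
\end{equation}

We also need the total mass $W=\|J_\eta(\tX_{2\tau},\cdot)\|_0\le\wt{\tX_{2\tau}}\|\eta\|_3$. By Eq.~\eqref{semi},
\[
\|\eta\|_3\le C\Big[\wt{\tX_\tau}^2+\int_\tau^{2\tau}\wt{\tX_s}\,ds+\sum_{\text{jumps}}\big(\wt{\tX_{s-}}^3+\wt{\tX_s}^2\big)\Big].
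\]
Hence $W\le C\tau\rho^5$ on $G$. The moment bounds for $\tX$ and Burkholder's inequality for the compensated sum give $\E W^2=O(\tau^2)$, so that $\E[W;G^c]=O(N^{-3})$.

Let $P$ and $\tilde P$ be the laws of $X$ and $\tX$ on $[0,2\tau]$, and let $I(x,dy)$ be the conditional mean of $J_{\mu_{2\tau}}(X_{2\tau},dy)$ given the history $x$. Note that $J_{\mu_t}(X_t,\cdot)=J_{m_t}(X_t,\cdot)$, because the rate vanishes at $w=X_t$. We apply Eq.~\eqref{filter} to $\Phi(x,w)=\int|\hat x-w|\,\phi(x,v')\,d\sigma$ with an arbitrary $|\phi|\le1$. As measures in $(x,y)$,
\begin{equation}
P\,I-P\,J_M=N^{-1}\tilde P\,J_\eta+\big(\text{a measure of total variation }O(\tau^3/N^2)\big). \label{joint}
\end{equation}

Let $h^2(\alpha,\beta)=\int(\sqrt{d\alpha}-\sqrt{d\beta})^2$ be the squared Hellinger distance. If $\alpha-\beta=e+r$ and $r$ has a density with respect to $\beta$, then
\begin{equation}
h^2(\alpha,\beta)\le2\|e\|_0+4\int(dr/d\beta)^2\,d\beta. \label{hell}
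\end{equation}
To check this, bound the integrand by $|\alpha-\beta|$ where $|r|\le|e|$ and by $(\alpha-\beta)^2/\beta$ elsewhere.

We take $\alpha=PI$ and $\beta=PJ_M$. For $r$ we take the restriction of $N^{-1}\tilde PJ_\eta$ to the histories in $G$ for which $dP/d\tilde P\ge1/2$, where the density is that of the absolutely continuous part. By Eq.~\eqref{chi} the last term in Eq.~\eqref{hell} is $O(\tau^2\rho^7/N^2)$. The histories with $dP/d\tilde P<1/2$ have $\tilde P$-probability at most $2\|P-\tilde P\|_0=O(\tau/N)$. Equation~\eqref{joint} and the bounds on $W$ then give $\|e\|_0=O\big((\tau^3+\tau^2\rho^5)/N^2\big)$. We conclude that
\begin{equation}
\E\,h^2\big(I(X,\cdot),J_M(X_{2\tau},\cdot)\big)=O\big((\log N)^6/N^2\big). \label{window}
\end{equation}

\subsection{Connection with the Boltzmann process}

Seen on its own, $X$ is a jump process whose kernel $I_t$ is the conditional mean of $J_{\mu_t}(X_t,\cdot)$ given the entire past of $X$. Let $t\ge t_*=1+2\tau$. Since $h^2$ is convex, its mean can only increase if we condition in addition on the whole simulation up to time $t-2\tau$.

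By the Markov property we are then in the situation of Eq.~\eqref{window}, with $\mu$ replaced by $\mu_{t-2\tau}$. The required average over the starting velocity is present because, given $\mu_{t-2\tau}$, the velocity $X_{t-2\tau}$ has the law $\mu_{t-2\tau}$. Equation~\eqref{mom} gives $\E\|\mu_{t-2\tau}\|_q\le C$. Therefore
\begin{equation}
\E\,h^2\big(I_t,J_M(X_t,\cdot)\big)\le C(\log N)^6/N^2\qquad(t\ge t_*). \label{rate}
\end{equation}
Also $h^2(J_M,J_{f_t})\le C\wt{X_t}e^{-\lambda t}$, and the mean of this bound has an integral over $t\ge t_*$ smaller than $CN^{-10}$.

We pass from kernels to histories by the following general bound. Let two nonexplosive jump processes have the same initial law and the kernels $I_t$ and $I'_t$, which may depend on the past. Put $H=\E\int_0^Th^2(I_t,I'_t)\,dt$, where the mean refers to the first process. Then their total variation distance on $[0,T]$ is at most $C\sqrt H$.

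For the proof let $I''=\min\{I,2I'\}$. Elementary inequalities give
\[
\|I-I''\|_0\le Ch^2(I,I'),\qquad\int(u\log u-u+1)\,dI'\le Ch^2(I,I'),
\]
where $u=dI''/dI'\le2$. Introduce an alarm that rings at the rate $\|I-I''\|_0$, and a third process that uses $I''$ before the alarm and $I'$ after it. This process can be coupled to coincide with the first one until the alarm, which rings before $T$ with probability at most $CH$.

Now equip the second process with an alarm that has the same rate, as a function of the history. By Girsanov's formula for jump processes,\cite{JS} the relative entropy of the third process with respect to the second is the mean of $\int(u\log u-u+1)\,dI'$ integrated in time up to the alarm or $T$. By the coupling this is at most $CH$. Pinsker's inequality bounds the distance between the first two processes by $C(H+\sqrt H)$. The distance is also at most one, so the bound $C\sqrt H$ follows.

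We apply this bound to $X$ and to the process that uses $I_t$ for $t\le t_*$ and $J_{f_t}$ afterwards. By Eq.~\eqref{rate}, $H\le C(\log N)^6T/N^2$ for $T\ge t_*$. The second process is at the distance $d(t_*)$ from the Boltzmann process, because after $t_*$ the two evolve by the same Markov rule. Hence
\begin{equation}
d(T)\le d(t_*)+C(\log N)^3\sqrt T/N. \label{general}
\end{equation}
For $T<t_*$ this holds because $d$ is nondecreasing. Equation~\eqref{short} gives $d(t_*)=O(\log N/N)$, and the main result \eqref{main} is proved.

\subsection{The time scales $N^2$ and $N$}

Let the initial list be uniform on the sphere \eqref{sphere}. The simulation is then stationary and reversible, and Eq.~\eqref{mom} gives $\E\|\mu\|_q\le C$. Carlen, Carvalho and Loss\cite{CCL} proved that its spectral gap, on all square integrable functions, is bounded below uniformly in $N$. The stationary process in the bath $M$ is also reversible and has a spectral gap.\cite{LMT} For either process, the average of an observable over a time $T$ thus has a variance at most $C/T$ times the variance of the observable.

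The sphere lies in a space of dimension $n=3(N-1)$. The velocity $v_1$ is $\sqrt{1-1/N}$ times the projection on three orthonormal directions of a uniform vector of length $\sqrt{3N}$ in this space. Hence
\[
\E|v_1|^4=\Big(1-\frac1N\Big)^2\frac{15\,(3N)^2}{n(n+2)}=15-\frac{30}{3N-1}\le15-\frac{10}N,
\]
whereas the Maxwellian value is $15$. Consider the set of histories for which
\[
\frac2T\int_{T/2}^T|x_t|^4\,dt<15-\frac5N .
\]
By Chebyshev's inequality it has probability at least $1-CN^2/T$ for the simulation, and at most $CN^2/T$ for the stationary process in the bath $M$. For every $\mu\in\cP$, the Boltzmann process on $[T/2,T]$ is within $Ce^{-\lambda T/2}$ of the latter process. Averaging over the initial list proves Eq.~\eqref{lower}.

The histories of two molecules behave differently. The proof of Eq.~\eqref{first} applies to functions $U(x^1,x^2,\mu)$ of two histories, which $\cT$ continues independently in the same bath. The additional terms in $\cG-\cG_0$ come from the partner being the other marked molecule, and they carry a factor $1/N$. The initial law of the pair is within $1/N$ of $\mu\otimes\mu$. Therefore the pair of histories is within $O((1+T)/N)$ of two independent Boltzmann processes.

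This cannot be extended beyond $T$ of order $N$. In the stationary simulation the number of collisions between molecules 1 and 2 has the compensator $N^{-1}\int_0^T|v_1-v_2|\,dt$. Its mean is at least $cT/N$, and by the spectral gap its variance is at most $CT/N$. With probability at least $1-CN/T$ the two histories thus have a simultaneous jump, which independent Boltzmann processes never have.

\section{Discussion}

We have compared the simulation with the Boltzmann equation without assuming molecular chaos. For initial lists with a bounded moment of order $q$, no test applied to the history of one molecule can distinguish it from the Boltzmann process, as $N\to\infty$, if $T\ll N^2/(\log N)^6$. For $T\gg N^2$ a time average of $|v|^4$ does distinguish them. In the range $N\ll T\ll N^2/(\log N)^6$ the molecule has met a typical partner many times, and the two histories are far from independent. Each history nevertheless still follows the Boltzmann process.

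We used Poisson attempt times, but the succession of velocities of a molecule does not depend on how the clock is advanced. For $t\ge1$ the jump rate of the Boltzmann process is at least $\frac12\int|w|f_t(dw)$, which is bounded below by Eq.~\eqref{mom}. It therefore makes $n$ jumps before the time $C(n+\log N)$, except with probability $1/N$. By Eq.~\eqref{main}, the joint law of the first $n$ postcollision velocities is correct to within
\[
\frac CN\Big[\|\mu\|_q\log N+(\log N)^3\sqrt{n+\log N}\,\Big].
\]
This statement applies equally to Bird's time counter and no time counter methods, provided that pairs are accepted in proportion to their relative speed.

The proof of Eq.~\eqref{general} uses only symmetry in the labels and the constraints \eqref{sphere}. It therefore holds for every symmetric initial law on the sphere, with $f_0$ equal to its single particle distribution and with no moment condition. Whatever error is present at the logarithmic time $t_*$, the further error is at most $C(\log N)^3\sqrt T/N$.

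The constraints themselves cannot be dropped. If the initial velocities are drawn independently from $M$ and are not adjusted, the energy per molecule misses its nominal value by an amount of order $N^{-1/2}$. Given the energy and the momentum, the simulation is a rescaled copy of the stationary one. The variance bound of Sec.~II\,F then shows that the time average of $|X_t|^2$ detects the discrepancy once $T\gg N$. Shifting and rescaling the initial list thus extends the validity of the Boltzmann process by a factor of almost $N$.

We have not tried to find the best power of $\log N$, and we have not determined whether it can be removed. The explicit bound \eqref{plane} is special to hard spheres, and other cross sections would require a substitute for it.

\end{document}
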